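\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}
\def\eps{{\varepsilon}}

\title{A short proof of an edge-coloured Corr\'adi--Hajnal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Lo and Williams states that, for large $n \in 3\mathbb{N}$, every edge-coloured graph on $n$ vertices with minimum colour degree at least $(5/6+\eps)n$ can be tiled by rainbow triangles, and gives corresponding bounds for all larger cliques.
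We give a short elementary proof of this theorem, which uses no regularity, absorption or fractional tilings.
It yields the same bound for triangles and a slightly better one for every larger clique.
We also show that, for every clique, the problem has the same asymptotic threshold as a tiling problem on digraphs.
\end{abstract}

\section{Introduction}

Many results in extremal graph theory give a degree condition under which the vertices of a graph can be covered by disjoint copies of a fixed graph~$H$.
Such a cover is a \emph{perfect $H$-tiling}.
If $r$ divides~$n$, then minimum degree $(1-1/r)n$ forces a perfect $K_r$-tiling in a graph on $n$ vertices.
This is due to Corr\'adi and Hajnal~\cite{CH} for $r=3$ and to Hajnal and Szemer\'edi~\cite{HS} in general.
This paper concerns the analogous problem for a graph~$G$ with an arbitrary edge-colouring.
The \emph{minimum colour degree} $\delta^c(G)$ is the least number of distinct colours seen at a vertex of~$G$.
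A subgraph is \emph{rainbow} if no two of its edges share a colour.
A \emph{perfect rainbow-$K_r$-tiling} is a perfect $K_r$-tiling in which each clique is rainbow; different cliques may have colours in common.

Li~\cite{Li} showed that $\delta^c(G)>n/2$ forces a rainbow triangle, and Czygrinow, Molla and Nagle~\cite{CMN} extended this to larger cliques.
Hu, Li and Yang~\cite{HLY} conjectured that $\delta^c(G)\ge (n+k)/2$ forces $k$ disjoint rainbow triangles whenever $n \ge 3k$.
Liu, Ning and Tian~\cite{LNT} confirmed this when $n/k$ exceeds a suitable constant.
For perfect tilings the conjecture fails: Lo and Williams~\cite{LW} showed that minimum colour degree at least $(1-\frac{r-1}{r^2-2})n$ is needed to force a perfect rainbow-$K_r$-tiling, which is $5n/7$ for triangles.
Their main result is the following upper bound.

\begin{theorem}[Lo and Williams~\cite{LW}]\label{thm:LW}
Let $\delta_3=5/6$, $\delta_4=(2+\sqrt{13/2})/5\approx 0.9099$ and $\delta_r=1-\frac{1}{(2r-3)r}$ for $r\ge5$.
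Given $r\ge3$ and $\eps>0$, let $n$ be a sufficiently large multiple of~$r$.
Then every edge-coloured graph~$G$ on $n$ vertices with $\delta^c(G)\ge(\delta_r+\eps)n$ has a perfect rainbow-$K_r$-tiling.
\end{theorem}

The proof in~\cite{LW}, which is the only one we know of, combines an absorption lemma, the regularity and counting lemmas for digraphs, and Farkas' lemma.
The resulting fractional problem is solved separately for $r=3$, $r=4$ and $r\ge5$.
The case $r=4$ relies on the density Corr\'adi--Hajnal theorem of Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP}.

We prove the following theorem using only Hall's theorem, Tur\'an's theorem and Hoeffding's inequality.
Throughout the paper, let
\begin{align*}
\alpha_r=
\begin{cases}
\frac{1}{(2r-4)r} & \text{if $r=3$ or $r\ge5$,}\\[2pt]
\frac{3}{32} & \text{if $r=4$.}
\end{cases}
\end{align*}

\begin{theorem}\label{thm:main}
Given $r\ge3$ and $\eps>0$, let $n$ be a sufficiently large multiple of~$r$.
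Then every edge-coloured graph~$G$ on $n$ vertices with $\delta^c(G)\ge(1-\alpha_r+\eps)n$ has a perfect rainbow-$K_r$-tiling.
\end{theorem}

We have $1-\alpha_3=\delta_3$, $1-\alpha_4=0.90625<\delta_4$ and $1-\alpha_r<\delta_r$ for $r\ge5$.
So Theorem~\ref{thm:main} implies Theorem~\ref{thm:LW}.

\subsection{Organisation and sketch of the proof of Theorem~\ref{thm:main}}

Section~\ref{sec:notation} contains notation and the three classical tools.

In Section~\ref{sec:convert}, we remove the colours from the problem.
As in~\cite{CMN,LW}, we pass to a digraph in which the arcs leaving any vertex have distinct colours.
We then split the vertex set at random into parts of size about~$n^{1/7}$.
These parts inherit the degree condition.
They are also so small that, after deleting at most three arcs out of each vertex, no unwanted coincidence of colours remains inside a part.
Random partitions into small parts have been used for other minimum degree problems, for example by Kelly, M\"uyesser and Pokrovskiy~\cite{KMP} and by Montgomery and Pavez-Sign\'e~\cite{MP}.

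In Section~\ref{sec:tiling}, we tile each part.
Our tile is a complete digraph on $r-1$ vertices (the core) with one more vertex (the root) sending an arc to each of them.
This configuration also appears in the fractional arguments of~\cite{LW}.
Given a largest tiling, the out-degree condition lets every vertex serve as a root for all but $\alpha_rn$ of its cores.
If the tiling is not perfect, then Hall's theorem gives a large set~$X$, any $r$ vertices of which can be freed by reassigning roots.
Thus $X$ contains no tile.
For $r\ne4$ this contradicts a Tur\'an-type bound, and for $r=4$ one further exchange is needed.
Reassigning roots is akin to shifting vertices between colour classes in proofs of the Hajnal--Szemer\'edi theorem, see Kierstead and Kostochka~\cite{KK}.

We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proofmain} and close with some remarks in Section~\ref{sec:remarks}.

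\section{Notation and classical tools}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$, and $a\ll b$ means that $a>0$ is small enough in terms of~$b$.
The colour of an edge~$e$ is denoted by~$c(e)$.

Our digraphs have no loops or repeated arcs, but may contain both $uv$ and~$vu$, in which case $u$ and~$v$ are \emph{doubly joined}.
The arc $uv$ has \emph{tail}~$u$ and \emph{head}~$v$.
We write $N^+(v)$ for the out-neighbourhood of~$v$ and $\delta^+(D)$ for the minimum out-degree of a digraph~$D$.
For $A,B\subseteq V(D)$, let
\begin{align*}
\mu(A,B)=|\{(a,b)\in A\times B : ab\notin E(D)\}|.
\end{align*}
Pairs with $a=b$ are counted, so $\mu(v,V(D))=|V(D)|-|N^+(v)|$ for every vertex~$v$.

Fix $r\ge3$.
A \emph{core} is a set of $r-1$ pairwise doubly joined vertices.
A vertex~$x$ \emph{dominates} a core~$C$ if $C\subseteq N^+(x)$.
In this case, $C\cup\{x\}$ is a \emph{tile} with \emph{root}~$x$.
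A \emph{tiling} of a digraph is a family of disjoint tiles, and it is \emph{perfect} if it covers every vertex.
As in~\cite{LW}, $\mathcal{K}_{r,r-2}$ denotes the family of digraphs~$K$ on $r$ vertices such that $\delta^+(K)\ge r-2$ and any two vertices are joined by at least one arc.
Every tile induces a member of~$\mathcal{K}_{r,r-2}$.

\begin{theorem}[Hall~\cite{Hall}]\label{thm:Hall}
A bipartite graph with vertex classes $A$ and~$B$ has a matching covering~$A$ if every $I\subseteq A$ has at least $|I|$ neighbours in~$B$.
\end{theorem}

\begin{theorem}[Tur\'an~\cite{Turan}]\label{thm:Turan}
For $p\ge1$, a $K_{p+1}$-free graph on $n$ vertices has at most $(1-1/p)n^2/2$ edges.
\end{theorem}

\begin{theorem}[Hoeffding~\cite{Hoeffding}]\label{thm:Hoeffding}
Let $A$ be a subset of a set~$V$ of size~$n$, and let $S$ be a uniformly random subset of~$V$ of size~$m$.
Then $\mathbb{P}\big(|A\cap S|\le(|A|/n-\gamma)m\big)\le e^{-2\gamma^2m}$ for all $\gamma>0$.
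\end{theorem}

\section{From edge-coloured graphs to digraphs}\label{sec:convert}

The next lemma is the only place where we work with colours.

\begin{lemma}\label{lem:convert}
Let $1/n\ll\eps,1/r$ with $r\ge3$ and $n\in r\mathbb{N}$, and let $\delta>0$.
Let $G$ be an edge-coloured graph on $n$ vertices with $\delta^c(G)\ge(\delta+\eps)n$.
Then there are a partition $V_1,\dots,V_\ell$ of~$V(G)$ and digraphs $D_i$ on~$V_i$ such that, for all $i\in[\ell]$,
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{itm:size} $|V_i|\ge n^{1/7}$ and $|V_i|\in r\mathbb{N}$;
\item\label{itm:degree} $\delta^+(D_i)\ge\delta|V_i|$;
\item\label{itm:rainbow} every copy of a member of $\mathcal{K}_{r,r-2}$ in~$D_i$ spans a rainbow~$K_r$ in~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a digraph~$H$ on~$V(G)$ as follows.
For each vertex~$v$ and each colour at~$v$, choose one edge $vw$ of that colour and add the arc $vw$ to~$H$.
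Then $\delta^+(H)=\delta^c(G)$, and an arc of~$H$ is determined by its tail and its colour.

Let $m$ be the least multiple of~$r$ with $m\ge n^{1/7}$.
Split $[n]$ into blocks whose sizes are multiples of~$r$ between $m$ and~$2m$.
Place the vertices of~$G$ in the positions $1,\dots,n$ by a uniformly random bijection, and let $V_i$ be the set of vertices in the $i$th block.
So \ref{itm:size} holds.
By Theorem~\ref{thm:Hoeffding}, with probability at least $1-n^2e^{-\eps^2m/2}=1-o(1)$, we have
\begin{align}
\delta^+(H[V_i])\ge(\delta+\eps/2)|V_i|\quad\text{for all $i\in[\ell]$.}\label{eqn:inherit}
\end{align}

Call an arc $vw$ of $H[V_i]$ \emph{bad} if its colour appears in $G[V_i\setminus\{w\}]$.
Suppose that some $v\in V_i$ is the tail of four bad arcs.
Let $vw$ be one of them, and let $xy$ be an edge of $G[V_i\setminus\{w\}]$ of the same colour.
Another bad arc $vw'$ has $w'\notin\{x,y,w\}$, and it has the same colour as an edge $x'y'$ of $G[V_i\setminus\{w'\}]$.
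We obtain a sequence $v,x,y,w,x',y',w'$ in~$V_i$, in which each of $w$ and~$w'$ differs from all earlier terms, such that
\begin{align}
vw,vw'\in E(H),\qquad c(vw)=c(xy),\qquad c(vw')=c(x'y').\label{eqn:sequence}
\end{align}
There are at most $n(2m)^6$ choices for the positions of the terms of such a sequence.
Fix one choice and reveal the vertices in these positions in order.
When we reach the position of $w$ or of~$w'$, its occupant is uniformly distributed over at least $n-6$ vertices, at most one of which is consistent with~\eqref{eqn:sequence}.
Hence such a sequence exists with probability at most $n(2m)^6/(n-6)^2=o(1)$.

We may therefore fix a partition satisfying~\eqref{eqn:inherit} in which each vertex is the tail of at most three bad arcs.
Obtain $D_i$ from $H[V_i]$ by deleting the bad arcs.
Since $\eps m/2\ge3$, \ref{itm:degree} holds.

For \ref{itm:rainbow}, let $K\subseteq D_i$ be a copy of a member of~$\mathcal{K}_{r,r-2}$.
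Its vertices form a clique in~$G$.
Of any two distinct edges of this clique, one carries an arc of~$K$ whose head lies outside the other.
This is clear for disjoint edges, and for edges $uv$ and $uw$ it holds because $u$ sends an arc to at least one of $v$ and~$w$.
As this arc is not bad, the two edges have different colours.
\end{proof}

\section{Perfect tilings in digraphs}\label{sec:tiling}

Our goal in this section is the digraph version of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:tiling}
Let $1/n\ll\eps\ll1/r$ with $r\ge3$ and $n\in r\mathbb{N}$.
Then every digraph~$D$ on $n$ vertices with $\delta^+(D)\ge(1-\alpha_r+\eps)n$ has a perfect tiling.
\end{lemma}

\subsection{Finding one tile}

We need a Tur\'an-type bound.
It follows from a result of Czygrinow, DeBiasio, Molla and Treglown~\cite{CDMT} on multigraphs (see also~\cite[Theorem~2.1]{CMN}), but the case we need has a quick direct proof.

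\begin{proposition}\label{prop:onetile}
Let $r\ge3$, and let $D$ be a digraph on~$V$ containing no tile.
Then $\mu(V,V)\ge|V|^2/(2r-4)$.
\end{proposition}

\begin{proof}
We use induction on $n=|V|$.
If $D$ has no core, then at most $(1-\frac1{r-2})n^2/2$ pairs are doubly joined, by Theorem~\ref{thm:Turan}.
So $D$ has at most $n^2/2+(1-\frac1{r-2})n^2/2=n^2-n^2/(2r-4)$ arcs, as required.

Otherwise, let $C$ be a core and $W=V\setminus C$.
A set of $r$ vertices missing at most one arc is a tile, since the head of a missing arc can be taken as the root.
So, for each $w\in W$, at least two arcs between $w$ and~$C$ are missing.
By induction, and as $r-1\le2r-4$,
\[
\mu(V,V)\ge\mu(W,W)+2|W|+(r-1)\ge\frac{|W|^2}{2r-4}+\frac{n^2-|W|^2}{r-1}\ge\frac{n^2}{2r-4}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tiling}}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Let $V=V(D)$, $k=n/r$ and $d=\alpha_rn$.
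Then $k\ge2d$ and
\begin{align}
\mu(v,V)\le d-\eps n\quad\text{for all $v\in V$.}\label{eqn:degree}
\end{align}
Take a largest tiling~$\mathcal{T}$, and suppose for a contradiction that it has $t<k$ tiles.
Fix a root in each tile, and write $C_x$ for the core of the tile with root~$x$.
Let $U$ be the set of uncovered vertices, and let $R$ consist of $U$ and the $t$ roots.
Thus $|U|=r(k-t)\ge r$ and $|R|\ge k$.

Call a set~$X$ \emph{closed} if $U\subseteq X\subseteq R$ and, for every $x\in R\setminus X$, at most $5r$ vertices of~$X$ dominate~$C_x$.
Note that $R$ is closed.
Let $X$ be a smallest closed set with $|X|\ge\eps n$, and let
\begin{align*}
s=|R\setminus X|\qquad\text{and}\qquad Z=\bigcup_{x\in R\setminus X}C_x.
\end{align*}
Consider any $A\subseteq X$.
Since $X$ is closed and $s\le k$, we have
\begin{align}
\mu(A,Z)\ge s(|A|-5r)\ge s|A|-5n.\label{eqn:AZ}
\end{align}
As $Z$ is disjoint from~$X$, \eqref{eqn:degree} now gives
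\begin{align}
\mu(A,X)\le(d-s-\eps n)|A|+5n.\label{eqn:AX}
\end{align}
Taking $A=X$ and using $\eps|X|>5$, we obtain
\begin{align}
\mu(X,X)<(d-s)|X|.\label{eqn:XX}
\end{align}
In particular $s<d$, and so
\begin{align}
|X|\ge k-s>d.\label{eqn:Xlarge}
\end{align}

The following claim is the key step.
For $r\ne4$, we use it only with $S=\emptyset$.

\begin{claim}\label{clm:exchange}
Let $S\subseteq X\setminus U$ with $|S|\le4$.
Then $X\cup\bigcup_{x\in S}C_x$ does not contain $|S|+1$ disjoint tiles.
\end{claim}

\begin{proofclaim}
Suppose that it does, and let $X'$ be the set of its vertices not covered by these new tiles.
Let $P=X\setminus(U\cup S)$.
Then $|X\setminus X'|\le5r$ and
\begin{align*}
|X'|=|X|+(r-1)|S|-r(|S|+1)=|X|-|S|-r\ge|P|.
\end{align*}
We show that, for every non-empty $I\subseteq P$, at least $|I|$ vertices of~$X'$ dominate some $C_x$ with $x\in I$.

If $|I|>d-\eps n$, then every vertex of~$X'$ does so by~\eqref{eqn:degree}, and $|X'|\ge|I|$.
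Otherwise $|X\setminus I|\ge\eps n$ by~\eqref{eqn:Xlarge}, so $X\setminus I$ is not closed by the minimality of~$X$.
Since $X$ is closed, there must be an $x\in I$ such that more than $5r$ vertices of $X\setminus I$ dominate~$C_x$.
Also, each vertex of~$I$ dominates its own core.
This gives more than $|I|+5r$ suitable vertices in~$X$, and at least $|I|$ of them lie in~$X'$.

By Theorem~\ref{thm:Hall}, the cores $C_x$ with $x\in P$ can be given distinct roots in~$X'$.
Add to these $|P|$ tiles the $|S|+1$ new tiles and the $s$ tiles of~$\mathcal{T}$ with roots in $R\setminus X$.
This is a tiling of size $|P|+|S|+1+s=t+1$, a contradiction.
\end{proofclaim}

\noindent\textbf{Case 1: $r\ne4$.}
Here $k=(2r-4)d$.
By Claim~\ref{clm:exchange}, $X$ contains no tile.
So Proposition~\ref{prop:onetile} and~\eqref{eqn:XX} give $|X|<(2r-4)(d-s)\le k-s$, contradicting~\eqref{eqn:Xlarge}.

\medskip
\noindent\textbf{Case 2: $r=4$.}
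Here $k=8d/3$.
We enlarge $X$ before applying Proposition~\ref{prop:onetile}.
For $x\in X\setminus U$ and $y\in C_x$, call $z\in X$ a \emph{substitute} for~$y$ if $(C_x\setminus\{y\})\cup\{z\}$ is a core dominated by~$x$.
If some vertex of~$C_x$ has at least eight substitutes, then fix one such vertex~$y_x$ and call $x$ \emph{flexible}.
Let $Q$ be the set of vertices in $X\setminus U$ that are not flexible, and let
\begin{align*}
Y=X\cup\{y_x: x\text{ is flexible}\}.
\end{align*}
There are $t-s-|Q|$ flexible roots and $|U|=4(k-t)$, so
\begin{align}
|Y|=|U|+|Q|+2(t-s-|Q|)\ge2k-|Q|-2s.\label{eqn:Ysize}
\end{align}

Obtain $D'$ from $D[Y]$ by deleting the arcs between $x$ and~$y_x$ for every flexible~$x$.
Suppose that $D'$ contains a tile~$K$, and let $S$ be the set of flexible~$x$ with $y_x\in K$.
Then $S\cap K=\emptyset$, and $K\cup S$ has exactly four vertices in~$X$.
So we can greedily choose distinct substitutes $z_x\in X\setminus(K\cup S)$ for the vertices $y_x$ with $x\in S$.
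Now $K$ and the sets $(C_x\setminus\{y_x\})\cup\{z_x,x\}$ with $x\in S$ are $|S|+1$ disjoint tiles, contrary to Claim~\ref{clm:exchange}.
Hence $D'$ contains no tile.
We deleted at most $n$ arcs, so Proposition~\ref{prop:onetile} shows that, in~$D$,
\begin{align}
\mu(Y,Y)\ge|Y|^2/4-n.\label{eqn:YY}
\end{align}

Next we bound $\mu(Y,V\setminus Y)$.
Let $x\in Q$.
A vertex of $X\cap N^+(x)$ that is doubly joined to two vertices of~$C_x$ is a substitute for the third, so there are at most $21$ such vertices.
For every other $z\in X\cap N^+(x)$, at least two arcs between $z$ and~$C_x$ are missing.
Since $\mu(C_x,X)\le3d$ by~\eqref{eqn:degree}, it follows that
\begin{align*}
\mu(X,C_x)\ge2\big(|X|-\mu(x,X)-21\big)-3d.
\end{align*}
We sum over $x\in Q$ and apply~\eqref{eqn:AX} with $A=Q$.
As $|X|+s\ge k=8d/3$ and $|Q|\le n/4$, we get
\begin{align*}
\sum_{x\in Q}\mu(X,C_x)\ge(2|X|+2s-5d-42)|Q|-10n\ge\frac d3|Q|-21n.
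\end{align*}
Moreover, $\mu(X,Z)\ge sd-5n$ by \eqref{eqn:AZ} and~\eqref{eqn:Xlarge}.
The set $Z$ and the cores $C_x$ with $x\in Q$ are pairwise disjoint and lie outside~$Y$.
Hence, by~\eqref{eqn:Ysize},
\begin{align}
\mu(Y,V\setminus Y)\ge\frac d3(|Q|+2s)-26n\ge\frac d3\left(\frac{16d}{3}-|Y|\right)-26n.\label{eqn:Yout}
\end{align}
Finally, \eqref{eqn:degree}, \eqref{eqn:YY} and~\eqref{eqn:Yout} give
\begin{align*}
(d-\eps n)|Y|\ge\mu(Y,V)&\ge\frac{|Y|^2}{4}+\frac d3\left(\frac{16d}{3}-|Y|\right)-27n\\
&=d|Y|+\left(\frac{|Y|}{2}-\frac{4d}{3}\right)^2-27n.
\end{align*}
Thus $|Y|\le27/\eps$, which contradicts $|Y|\ge|X|\ge\eps n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

It remains to put the two lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\eps$ if necessary, we may assume that $1/n\ll\eps\ll1/r$.
Apply Lemma~\ref{lem:convert} to~$G$, with $1-\alpha_r+\eps/2$ and $\eps/2$ in place of $\delta$ and~$\eps$.
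We obtain digraphs $D_1,\dots,D_\ell$ whose vertex sets partition~$V(G)$.
By \ref{itm:size}, \ref{itm:degree} and Lemma~\ref{lem:tiling}, each $D_i$ has a perfect tiling.
By~\ref{itm:rainbow}, each of its tiles spans a rainbow~$K_r$ in~$G$.
Together, these cliques form a perfect rainbow-$K_r$-tiling of~$G$.
\end{proof}

\section{Remarks}\label{sec:remarks}

Let $\tau^c_r$ be the infimum of all $\delta$ such that, for every large $n\in r\mathbb{N}$, minimum colour degree at least $\delta n$ forces a perfect rainbow-$K_r$-tiling in an edge-coloured graph on $n$ vertices.
Define $\tau^+_r$ in the same way for digraphs, minimum out-degree and perfect tilings by members of~$\mathcal{K}_{r,r-2}$.
Lo and Williams~\cite[Section~8]{LW} predicted that these two thresholds agree, and verified this for $r=3$.
Lemma~\ref{lem:convert} settles the general case.

\begin{corollary}
For all $r\ge3$, we have $\tau^c_r=\tau^+_r$.
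\end{corollary}

\begin{proof}
Lemma~\ref{lem:convert} gives $\tau^c_r\le\tau^+_r$, just as in Section~\ref{sec:proofmain}.
For the converse we use a colouring from~\cite[Section~3]{LW}.
Given a digraph~$D$, let $G$ be its underlying graph.
Give each doubly joined pair a new colour of its own, and colour every other edge by the head of its arc.
Then $\delta^c(G)\ge\delta^+(D)$.
A rainbow~$K_r$ containing a vertex~$v$ has at most one edge of colour~$v$, so $v$ sends arcs to at least $r-2$ of its other vertices.
Hence every rainbow~$K_r$ in~$G$ induces a member of $\mathcal{K}_{r,r-2}$ in~$D$, and $\tau^+_r\le\tau^c_r$.
\end{proof}

Lo and Williams conjecture that their lower bound is sharp, which would give $\tau^c_r=1-\frac{r-1}{r^2-2}$.
Our argument does not reach this value.
For $r \ge 5$ it moves only the roots, which make up about a $1/r$ fraction of the vertices, and this is why $\alpha_r$ has order $1/r^2$ rather than~$1/r$.
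A natural next step is the following.

\begin{question}
Is there an absolute constant $\beta>0$ such that $\tau^c_r\le1-\beta/r$ for all $r\ge3$?
\end{question}

\end{document}
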